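# A short proof of the Carletti–Robert theorem on optimal Sobolev inequalities of high order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carletti and Robert showed that the scalar curvature governs the validity of the sharp Sobolev inequality of order $k\ge2$ with an $L^2$ remainder on a closed manifold. We give a short proof. In normal coordinates, the Sobolev deficit on the manifold is essentially the Euclidean deficit plus a quadratic form. Euclidean stability then reduces the problem to the energy of one radial function. The same argument improves the remainder to $L^1$ and determines exactly when an $H^{k-2}$ remainder suffices.

## 1. Introduction

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n>2k\ge4$, with scalar curvature $R$ and Laplacian $\Delta_g=-\operatorname{div}_g\nabla$. As usual, $\Delta_g^{k/2}=\nabla\Delta_g^{(k-1)/2}$ for odd $k$. Put
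$$
m=\frac{n-2k}{2},\qquad q=\frac{2n}{n-2k}=\frac nm,\qquad E(u)=\int_M|\Delta_g^{k/2}u|^2\,dv_g .
$$
Let $S=K(n,k)^{-1}$ be the sharp Euclidean Sobolev constant of order $k$, and define the *deficit*
$$D(u)=E(u)-S\|u\|_q^2 .$$
For a function space $X$, we say that **$I(X)$ holds** if there is $B>0$ such that
$$
S\|u\|_q^2\le E(u)+B\|u\|_X^2\qquad\text{for all }u\in H^k(M).
$$

### Known results

The inequality $I(H^{k-1})$ always holds. This is due to Hebey–Vaugon [HV] for $k=1$, to Hebey [H] for $k=2$, and to Carletti [C] and Zeitler [Z] in general. For $k=1$, Druet–Hebey–Vaugon [DHV] found that the validity of $I(L^1)$ depends on the scalar curvature, and Li–Ricciardi [LR] proved a sharp inequality with a scalar curvature term.

For $k\ge2$, the main theorem of Carletti and Robert [CR, Theorem 1] is the following.

> $I(L^2)$ fails if $n\ge2k+2$ and $R>0$ somewhere. It holds if $n=2k+1$, or if $n\ge2k+2$ and $R<0$ everywhere.

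They also prove $I(L^2)$ under the hypothesis $R\le0$ when $k=2$ or $n\le2k+3$ [CR, Theorems 2 and 4].

Theirs is the only proof I know. It constructs minimizers solving $\Delta_g^ku+\alpha^{2k}u=|u|^{q-2}u$ and estimates the Green function of $\Delta_g^k+\alpha^{2k}$ uniformly in $\alpha$. A Lyapunov–Schmidt reduction in weighted spaces then gives pointwise bounds on $2k-1$ derivatives. These are inserted in a Pohozaev identity, which is evaluated using GJMS operators and conformal normal coordinates.

### Results

**Theorem 1.**

* **(a)** If $n\ge2k+2$ and $R>0$ somewhere, then $I(H^{k-2})$ fails. In particular, $I(L^2)$ fails.
* **(b)** If $n=2k+1$, or if $n\ge2k+2$ and $R<0$ everywhere, then $I(L^1)$ holds. In particular, $I(L^2)$ holds.

**Theorem 2.** If $R\le0$ everywhere, then $I(H^{k-2})$ holds. If in addition $n\le2k+3$, then $I(L^1)$ holds.

These statements contain Theorems 1, 2 and 4 of [CR]. The main new point is the proof, which uses none of the machinery listed above and no result of [C], [CR] or [Z]. To my knowledge, the $L^1$ remainder is also new for $k\ge2$, as is the following equivalence for $k\ge3$:
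$$
I(H^{k-2})\text{ holds}\iff n=2k+1\ \text{ or }\ R\le0\text{ everywhere}.
$$
Results for such intermediate norms were anticipated in the introduction of [CR].

The test functions below go back to Aubin [A], and the concentration step is a version of Lions' argument [Lio]. Comparing an almost optimal function with a nearby bubble is also the plan of [LR], where it rests on pointwise estimates. Bianchi and Egnell [BE] used stability to obtain weak remainder terms on Euclidean domains.

## 2. Preliminaries

### Quoted results

On $\mathbb R^n$, write $\Delta_0=-\sum_i\partial_i^2$. Let $\dot H^k$ be the completion of $C_c^\infty$ under the Hilbert norm $\|v\|_*=\|\Delta_0^{k/2}v\|_2=\|\nabla^kv\|_2$. Put
$$
D_0(v)=\|v\|_*^2-S\|v\|_q^2,\qquad U_{z,\mu}(x)=\frac{a\,\mu^m}{(\mu^2+|x-z|^2)^m},\qquad U=U_{0,1},
$$
where $a>0$ is chosen so that $\|U_{z,\mu}\|_q=1$. By Lieb [L], $D_0\ge0$, with equality exactly at the *bubbles* $cU_{z,\mu}$, where $c\in\mathbb R$, $z\in\mathbb R^n$, $\mu>0$. In particular, $\Delta_0^kU_{z,\mu}=SU_{z,\mu}^{q-1}$.

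**Euclidean stability** (Chen–Frank–Weth [CFW, Theorem 1], after [BE] and [BWW]). *There is $\kappa=\kappa(n,k)\in(0,1)$ such that, for all $v\in\dot H^k$,*
$$
\kappa\min_{c,z,\mu}\|v-cU_{z,\mu}\|_*^2\ \le\ D_0(v)\ \le\ \min_{c,z,\mu}\|v-cU_{z,\mu}\|_*^2 .\tag{1}
$$

This statement concerns flat space only. It follows by concentration-compactness from the classification and nondegeneracy of the bubbles, both of which are also quoted in [CR].

We also use the Hardy–Rellich inequality
$$\big\||x|^{-k}v\big\|_2\le C\|v\|_*\qquad(v\in\dot H^k,\ n>2k).\tag{2}$$
On $M$ we use the equivalence $\|u\|_{H^k}^2\asymp E(u)+\|u\|_2^2$, the embedding $H^k\subset L^q$, and the compactness of $H^k\subset H^{k-1}$. By Ehrling's lemma these give, for every $t>0$,
$$
\|u\|_{H^{k-1}}^2\le tE(u)+C_t\|u\|_1^2,\qquad\text{and hence}\qquad \|u\|_{H^k}^2\asymp E(u)+\|u\|_1^2.\tag{3}
$$
Here $\asymp$ means comparable up to positive constants. Unless indicated otherwise, constants depend only on $(M,g)$ and $k$.

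### Normal coordinates

In normal coordinates at $p\in M$, write $dv_g=J\,dx$. Uniformly in $p$,
$$g_{ij}=\delta_{ij}+O(|x|^2),\qquad J=1-\tfrac16\operatorname{Ric}_p(x,x)+O(|x|^3).$$
Comparing lengths of curves, we see that the Riemannian distance satisfies
$$d(x,z)=|x-z|\,\big(1+O(|x|^2+|z|^2)\big).\tag{4}$$

For small $t$ and $f\in C_c^\infty(B(p,t))$,
$$
S\|f\|_{L^q(M)}^2\le\|J^{1/q}f\|_*^2\le(1+C_0t)\,E(f).\tag{5}
$$
The first inequality is the Euclidean Sobolev inequality for $h=J^{1/q}f$. For the second, write
$$E(f)-\|h\|_*^2=\sum_{|\alpha|,|\beta|\le k}\int a_{\alpha\beta}\,\partial^\alpha h\,\partial^\beta h\,dx .$$
The coefficients are bounded, and are $O(t^2)$ when $|\alpha|=|\beta|=k$. Poincaré's inequality gives $\|\partial^\alpha h\|_2\le Ct^{k-|\alpha|}\|h\|_*$, so the sum is $O(t)\|h\|_*^2$. This proves (5).

Leibniz' rule gives
$$
E(\phi u)^{1/2}\le\|\phi\,\Delta_g^{k/2}u\|_2+C\|\phi\|_{C^k}\|u\|_{H^{k-1}}.\tag{6}
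$$

Set $\gamma=\kappa/200$. Fix $\delta>0$ so small that:

* $10\delta$ is less than $1$ and less than the injectivity radius;
* (5) holds for $t=3\delta$, and $3C_0\delta\le\gamma/2$;
* $\frac12|x-z|\le d(x,z)\le2|x-z|$ for $|x|,|z|\le3\delta$.

Fix $\eta\in C_c^\infty(\{|x|<3\delta\})$ with $0\le\eta\le1$ and $\eta=1$ for $|x|\le2\delta$. Using normal coordinates at $p$, transplant functions from $M$ to $\mathbb R^n$ by
$$Tu=J^{1/q}\eta u .$$
By (5), (6) and (3), uniformly in $p$,
$$
\|Tu\|_*^2\le(1+\gamma)E(u)+C\|u\|_1^2\qquad\text{for all }u\in C^\infty(M).\tag{7}
$$

### Counting powers

Let $0<\mu<\frac12$ and $\rho=\mu+|x|$. On $\{|x|\le3\delta\}$, write $f=\mathcal O(\rho^b)$ if $|\partial^\alpha f|\le C_\alpha\rho^{b-|\alpha|}$ for all $\alpha$, uniformly in $\mu$ and $p$. Exponents add under multiplication and drop by one under differentiation.

Every fixed power of $J$ is $1+\mathcal O(\rho^2)$, and $\Delta_g-\Delta_0=\mathcal O(\rho^2)\partial^2+\mathcal O(\rho)\partial$. By induction on $i$,
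$$
f=\mathcal O(\rho^b)\quad\Longrightarrow\quad\Delta_g^if-\Delta_0^if=\mathcal O(\rho^{\,b-2i+2}).\tag{8}
$$

For $s=1,2$, define $\varepsilon_s=\varepsilon_s(\mu)>0$ by
$$
\varepsilon_s^2=\mu^{2m}\int_{|x|\le3\delta}\rho^{\,2s-2m-n}\,dx\ \asymp\
\begin{cases}\mu^{2s}&\text{if }m>s,\\ \mu^{2m}\log(1/\mu)&\text{if }m=s,\\ \mu^{2m}&\text{if }m<s.\end{cases}\tag{9}
$$
Thus $\mu^m+\mu^s\le C\varepsilon_s$, and as $\mu\to0$,
$$
\varepsilon_2=o(\varepsilon_1)\ \text{ if }n\ge2k+2,\qquad \varepsilon_2\asymp\varepsilon_1\ \text{ if }n=2k+1.\tag{10}
$$

## 3. The deficit of one bubble

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. For $y\in M$, let
$$
V_{y,\mu}=\chi(d(y,\cdot))\,\frac{a\,\mu^m}{(\mu^2+d(y,\cdot)^2)^m}.
$$

**Lemma 3.** *For small $\mu$, uniformly in $y$, the function $V=V_{y,\mu}$ satisfies*
$$\|V\|_1\le C\mu^m,\qquad\|V\|_{H^{k-s}}\asymp\varepsilon_s\quad(s=1,2),$$
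*and*
$$
D(V)=-R(y)\,\Theta(\mu)+O(\varepsilon_2^2),\qquad\text{where }\ \Theta(\mu)\asymp\varepsilon_1^2 .
$$

*Proof.* Use normal coordinates at $y$, and write $r=|x|$ and $R=R(y)$. Then $V=\chi(r)U_{0,\mu}=\mu^m\mathcal O(\rho^{-2m})$, which gives the upper bounds on the norms. For a large fixed $A$, we have $|\partial_r^{k-s}V|\asymp\mu^mr^{-2m-k+s}$ on $A\mu\le r\le\delta/2$. Integrating over this annulus gives the lower bounds, so
$$\|V\|_{H^{k-s}}^2\asymp\int|\nabla^{k-s}V|^2dx\asymp\varepsilon_s^2 .$$

The functions $f_i=\Delta_0^iV=\mu^m\mathcal O(\rho^{-2m-2i})$ are radial and compactly supported. For radial $f$,
$$(\Delta_g-\Delta_0)f=-J^{-1}\,\partial_rJ\,\partial_rf .$$
Use the identity $\Delta_g^k=\Delta_0^k+\sum_{i=0}^{k-1}\Delta_g^i(\Delta_g-\Delta_0)\Delta_0^{k-1-i}$ and the self-adjointness of $\Delta_g$ to obtain
$$
E(V)=\int Vf_k\,J\,dx-\sum_{i=0}^{k-1}\int(\Delta_g^iV)\,\partial_rJ\,\partial_rf_{k-1-i}\,dx.\tag{11}
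$$
Odd terms average to zero on spheres, so the spherical mean $\bar J$ of $J$ satisfies
$$\bar J(r)=1-\frac R{6n}r^2+O(r^4),\qquad\bar J'(r)=-\frac R{3n}r+O(r^3).$$

In the sum in (11), first replace $\Delta_g^iV$ by $f_i$, using (8). All factors except $\partial_rJ$ are then radial, so we may average $\partial_rJ$ to $\bar J'$. Next replace $\bar J'$ by $-\frac R{3n}r$. Each of the two replacements changes the integrand by $O(\mu^{2m}\rho^{4-2m-n})$, and hence the integral by $O(\varepsilon_2^2)$. Up to this error, the sum contributes
$$
\frac R{3n}\sum_{i=0}^{k-1}\int f_i\;r\partial_rf_{k-1-i}\,dx
=\frac R{6n}\sum_{i=0}^{k-1}\int r\partial_r(f_if_{k-1-i})\,dx
=-\frac{kR}6\int|\nabla^{k-1}V|^2dx .
$$
Here we symmetrized under $i\leftrightarrow k-1-i$ and integrated by parts.

Since $f_k=SV^{q-1}$ for $r\le\delta/2$, the first term in (11) equals $SN+O(\mu^{2m})$, where
$$
N=\|V\|_q^q=1-\frac{Rb}{6n}\mu^2+O(\mu^4),\qquad b=\int_{\mathbb R^n}|x|^2U^q\,dx .
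$$
This expansion uses $\int|x|^4U^q<\infty$, which holds because $n>4$. As $1-2/q=2k/n$, we have $N-N^{2/q}=\frac{2k}n(N-1)+O(\mu^4)$. Altogether,
$$
D(V)=-R\,\Big(\frac k6\int|\nabla^{k-1}V|^2dx+\frac{kSb}{3n^2}\,\mu^2\Big)+O(\varepsilon_2^2).
$$
The expression in parentheses is $\Theta(\mu)$, and it is comparable to $\varepsilon_1^2$. ∎

**Proof of Theorem 1(a).** Choose $y$ with $R(y)>0$. For any $B>0$, Lemma 3 and (10) give
$$D(V_{y,\mu})+B\|V_{y,\mu}\|_{H^{k-2}}^2\le-R(y)\Theta(\mu)+C(1+B)\varepsilon_2^2<0$$
when $\mu$ is small. ∎

## 4. Reduction to one bubble

**Proposition 4.** *Let $u_j\in C^\infty(M)$ satisfy $\|u_j\|_q=1$, $E(u_j)\le S$ and $\|u_j\|_1\to0$. For large $j$ one can write*
$$u_j=c_jV_{y_j,\mu_j}+w_j,\qquad\tfrac12\le|c_j|\le2,\qquad\mu_j\to0,$$
*in such a way that, with constants $\sigma,C>0$ independent of $j$,*
$$
D(u_j)\ge c_j^2D(V_{y_j,\mu_j})+\sigma\|w_j\|_{H^k}^2-C\varepsilon_2(\mu_j)^2-C\|u_j\|_1^2 .
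$$

*Proof.* **Step 1: choice of the chart.** Let
$$\Lambda_j(t)=\sup_{p\in M}\int_{B(p,t)}|u_j|^q\,dv_g .$$
For small fixed $t$, take finitely many smooth $\phi_i$ with $\sum\phi_i^2=1$, each supported in a ball of radius $t$. By (3), $u_j\to0$ in $H^{k-1}$, so (6) gives $\sum_iE(\phi_iu_j)\le S+o(1)$. By Hölder's inequality and (5),
$$
1=\sum_i\int_M(\phi_iu_j)^2|u_j|^{q-2}\,dv_g\le\Lambda_j(t)^{1-2/q}\sum_i\|\phi_iu_j\|_q^2\le\Lambda_j(t)^{1-2/q}\big(1+C_0t+o(1)\big).
$$
Since $t$ can be arbitrarily small and $\Lambda_j$ is nondecreasing, $\Lambda_j(t)\to1$ for every $t>0$.

By continuity, there are $r_j\to0$ and $p_j\in M$ with
$$\int_{B(p_j,r_j)}|u_j|^q\,dv_g=\Lambda_j(r_j)=\tfrac12 .$$
Every set carrying more than half of the mass of $|u_j|^q$ meets $B(p_j,r_j)$. Applying this to balls of radius $\delta/2$ whose mass tends to $1$, we get
$$\tau_j:=\int_{M\setminus B(p_j,2\delta)}|u_j|^q\,dv_g\to0 .$$

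From now on $j$ is large. We drop the index and use normal coordinates at $p=p_j$.

**Step 2: the closest Euclidean bubble.** Let $v=Tu$. Then
$$1\ge\|v\|_q^2\ge\|v\|_q^q\ge1-\tau,\tag{12}$$
so (7) gives $D_0(v)\le\gamma S+o(1)$. By (1) there is a bubble with
$$\kappa\|v-cU_{z,\mu}\|_*^2\le D_0(v).\tag{13}$$
By the Sobolev inequality and the choice $\gamma=\kappa/200$, we have $\|v-cU_{z,\mu}\|_q\le\frac1{10}$. In particular, $\frac12\le|c|\le2$. We claim that
$$\mu\to0\qquad\text{and}\qquad|z|\le C\mu.\tag{14}$$

First, $\|v\|_{L^q(|x|<r)}=2^{-1/q}>\frac12$. Hence
$$\tfrac25\le\|cU_{z,\mu}\|_{L^q(|x|<r)}\le C(r/\mu)^m,$$
and so $\mu\le Cr\to0$.

Next, fix $L$ with $\|U\|_{L^q(|x|\ge L)}\le\frac1{10}$. Then $\|v\|_{L^q(|x-z|\ge L\mu)}\le\frac3{10}$. By (12), the set $\{|x|<3\delta,\ |x-z|<L\mu\}$ therefore carries more than half of the mass of $|u|^q$. It lies in a geodesic ball of radius $4L\mu$, so $\Lambda(4L\mu)>\Lambda(r)$ and $r<4L\mu$. It also meets $B(p,r)$, so $|z|\le r+L\mu\le5L\mu$. This proves (14).

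**Step 3: the corresponding bubble on $M$.** Let $y\in M$ be the point with coordinates $z$, and put
$$V=V_{y,\mu},\qquad w=u-cV,\qquad\varepsilon=\varepsilon_2(\mu).$$
The support of $V$ lies in $B(p,2\delta)$, where $\eta=1$.

The function $d(x,z)^2-|x-z|^2$ is smooth in $(x,z)$ and, by (4), vanishes to fourth order at $(0,0)$. By Taylor's theorem and (14), it is $\mathcal O(\rho^4)$ as a function of $x$. Also $\mu^2+|x-z|^2\asymp\rho^2$ by (14). Therefore, on $\{|x|\le3\delta\}$,
$$
\frac{TV}{U_{z,\mu}}=J^{1/q}\;\chi(d(x,z))\,\Big(\frac{\mu^2+d(x,z)^2}{\mu^2+|x-z|^2}\Big)^{-m}=1+\mathcal O(\rho^2).
$$
Indeed, each factor has this form: the cutoff equals $1$ for $|x|\le\delta/4$, and the fraction in parentheses is $1+\mathcal O(\rho^2)$ with values in $[\frac14,4]$.

Thus $V=\mu^m\mathcal O(\rho^{-2m})$ and $TV-U_{z,\mu}=\mu^m\mathcal O(\rho^{2-2m})$ on this ball. Outside it, $TV=0$ and $\int_{|x|>3\delta}|\nabla^kU_{z,\mu}|^2\le C\mu^{2m}$. By (9),
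$$\|TV-U_{z,\mu}\|_*\le C\varepsilon.\tag{15}$$
Combining (15) with the upper bound in (1), and then with (13), gives
$$
D_0(TV)\le C\varepsilon^2,\qquad D_0(v)\ge\frac\kappa2\|Tw\|_*^2-C\varepsilon^2.\tag{16}
$$

**Step 4: expanding a quadratic form.** Let $Q$ be the symmetric bilinear form with $Q(f,f)=E(f)-\|Tf\|_*^2$. By (12),
$$
D(u)\ge D_0(v)+Q(u,u)-S\tau=c^2Q(V,V)+2cQ(V,w)+\big[Q(w,w)+D_0(v)\big]-S\tau.\tag{17}
$$
We estimate the four terms in turn.

(i) Since $\|TV\|_q=\|V\|_q$, (16) gives
$$Q(V,V)=D(V)-D_0(TV)\ge D(V)-C\varepsilon^2 .$$

(ii) Integrating by parts, $Q(V,w)=\int F\,Tw\,dx$, where
$$F=J^{1-1/q}\Delta_g^kV-\Delta_0^k(J^{1/q}V).$$
This function is supported in $\{|x|\le2\delta\}$, and $F=\mu^m\mathcal O(\rho^{2-n})$ by (8). Since $2k+4-2n=4-2m-n$, (9) gives $\||x|^kF\|_2\le C\varepsilon$. By the Cauchy–Schwarz inequality and (2),
$$|Q(V,w)|\le C\varepsilon\|Tw\|_*\le C\varepsilon\|w\|_{H^k}.$$

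(iii) By (16), (7) and the inequality $(1-\frac\kappa2)(1+\gamma)\le1-\frac\kappa4$,
$$
Q(w,w)+D_0(v)\ge E(w)-\Big(1-\frac\kappa2\Big)\|Tw\|_*^2-C\varepsilon^2\ge\frac\kappa4E(w)-C\|w\|_1^2-C\varepsilon^2 .
$$

(iv) Since $u=w$ outside $B(p,2\delta)$,
$$\tau\le\tau^{1-2/q}\|w\|_q^2=o(1)\|w\|_{H^k}^2 .$$

Insert these estimates in (17) and use (3). For some $\sigma>0$,
$$
D(u)\ge c^2D(V)+(3\sigma-o(1))\|w\|_{H^k}^2-C\varepsilon\|w\|_{H^k}-C\varepsilon^2-C\|w\|_1^2 .
$$
Finally, $C\varepsilon\|w\|_{H^k}\le\sigma\|w\|_{H^k}^2+C'\varepsilon^2$, and $\|w\|_1\le\|u\|_1+C\mu^m\le\|u\|_1+C'\varepsilon$. The proposition follows. ∎

## 5. Proof of Theorems 1(b) and 2

Let $X$ be $L^1$ or $H^{k-2}$, according to the assertion to be proved, and suppose that $I(X)$ fails. Then there are smooth $u_j$ with
$$\|u_j\|_q=1,\qquad E(u_j)+j\|u_j\|_X^2<S .$$
Since $\|\cdot\|_1\le C\|\cdot\|_X$, Proposition 4 applies. Write $V_j=V_{y_j,\mu_j}$ and $e_j=\varepsilon_2(\mu_j)$. The proposition and Lemma 3 give
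$$
\sigma\|w_j\|_{H^k}^2+(j-C)\|u_j\|_X^2\ \le\ c_j^2R(y_j)\,\Theta(\mu_j)+Ce_j^2.\tag{18}
$$

**The case $n\ge2k+2$ and $R<0$.** Here $\max R<0$, and $e_j^2=o(\Theta(\mu_j))$ by (10). For large $j$ the right side of (18) is negative and the left side is nonnegative, a contradiction.

**The case $n=2k+1$ or $R\le0$.** The right side of (18) is now at most $Ce_j^2$; when $n=2k+1$ this follows from (10). Hence $w_j/e_j$ is bounded in $H^k$, and $u_j/e_j\to0$ in $X$. The embedding $H^k\subset X$ is compact, so along a subsequence
$$
\frac{V_j}{e_j}=\frac{u_j-w_j}{c_je_j}\longrightarrow G\quad\text{in }X,\qquad\text{with }G\in H^k(M)\subset L^q(M).
$$
We may also assume that $y_j\to y$ and $\mu_j^m/e_j\to\lambda\in[0,\infty)$. Taking the pointwise limit of the explicit functions $V_j/e_j$, we find
$$G=\lambda\,a\,\chi(d(y,\cdot))\,d(y,\cdot)^{-2m}\qquad\text{almost everywhere.}$$
Since $2mq=2n$, this function belongs to $L^q$ only if $\lambda=0$. So $\lambda=0$ and $G=0$, that is,
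$$\mu_j^m=o(e_j)\qquad\text{and}\qquad\|V_j\|_X=o(e_j).$$
If $n\le2k+3$, then $m<2$, and the first relation contradicts (9). If $X=H^{k-2}$, the second relation contradicts Lemma 3. This proves all the remaining assertions. ∎

## 6. Two further consequences

**The theorem of Carletti and Zeitler.** On any $M$, take $X=H^{k-1}$ in Section 5. The right side of (18) is at most $C\varepsilon_1(\mu_j)^2$. The compactness argument with $e_j=\varepsilon_1(\mu_j)$ gives $\|V_j\|_{H^{k-1}}=o(\varepsilon_1(\mu_j))$, contradicting Lemma 3. So $I(H^{k-1})$ always holds.

**Flat manifolds.** If $g$ is flat, then $D(V)=D_0(TV)\ge0$ and $F=0$. Moreover, (15) holds with $\mu^m$ in place of $\varepsilon$, because the only error comes from the cutoff. Hence Proposition 4 and (18) hold with $\mu_j^m$ in place of $\varepsilon_2(\mu_j)$. Section 5 then has $\lambda=1$, which is impossible. So $I(L^1)$ holds, which contains the flat case of [CR, Theorem 5].

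The pointwise estimates of [CR] and their Ricci-flat counterexample are separate results and are not reproved here.

## References

* [A] T. Aubin, *Équations différentielles non linéaires et problème de Yamabe concernant la courbure scalaire*, J. Math. Pures Appl. 55 (1976), 269–296.
* [BE] G. Bianchi and H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991), 18–24.
* [BWW] T. Bartsch, T. Weth and M. Willem, *A Sobolev inequality with remainder term and critical equations on domains with topology for the polyharmonic operator*, Calc. Var. Partial Differential Equations 18 (2003), 253–268.
* [C] L. Carletti, *Attaining the optimal constant for higher-order Sobolev inequalities on manifolds via asymptotic analysis*, arXiv:2408.09234.
* [CFW] S. Chen, R. L. Frank and T. Weth, *Remainder terms in the fractional Sobolev inequality*, Indiana Univ. Math. J. 62 (2013), 1381–1397; arXiv:1205.5666.
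* [CR] L. Carletti and F. Robert, *Optimal Sobolev inequalities of high order with $L^2$-remainder*, arXiv:2506.17028.
* [DHV] O. Druet, E. Hebey and M. Vaugon, *Sharp Sobolev inequalities with lower order remainder terms*, Trans. Amer. Math. Soc. 353 (2001), 269–289.
* [H] E. Hebey, *Sharp Sobolev inequalities of second order*, J. Geom. Anal. 13 (2003), 145–162.
* [HV] E. Hebey and M. Vaugon, *Meilleures constantes dans le théorème d'inclusion de Sobolev*, Ann. Inst. H. Poincaré Anal. Non Linéaire 13 (1996), 57–93.
* [L] E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.
* [Lio] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The limit case, Part 1*, Rev. Mat. Iberoamericana 1 (1985), 145–201.
* [LR] Y. Y. Li and T. Ricciardi, *A sharp Sobolev inequality on Riemannian manifolds*, Commun. Pure Appl. Anal. 2 (2003), 1–31; arXiv:math/0201232.
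* [Z] S. Zeitler, *A sharp higher order Sobolev inequality on Riemannian manifolds*, arXiv:2409.08920.
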